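\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oa}{\mathcal O^\alpha}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\ud}{\mathord{\updownarrow}}
\newcommand{\idp}{\mathord{|}}
\newcommand{\pair}{\mathord{\sqcap}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\title{Kirchberg Fixed Point Algebras\\ for Compact and Easy Quantum Groups}
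\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact matrix quantum group whose fundamental representation $u$ has dimension $n\ge2$ acts on the Cuntz algebra $\OO_n$. We prove that the fixed point algebra is a Kirchberg algebra if and only if every irreducible representation occurs in a tensor power of $u$. For an arbitrary easy quantum group, this amounts to the existence of a single suitable partition. We then identify all the Kirchberg algebras obtained from free easy quantum groups, for every $n\ge2$. This extends the work of Gabriel and Weber, who gave sufficient conditions in the free case and computed the $K$-groups for $O_n^+$, $S_n^+$ and $H_n^{s+}$.
\end{abstract}

\section{Introduction}

This article answers two questions on quantum group actions on Cuntz algebras: when is the fixed point algebra a Kirchberg algebra, and which one is it for a free easy quantum group? We first describe the setting.

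\emph{Compact matrix quantum groups} (CMQGs) are Woronowicz's noncommutative analogues of the closed subgroups of $\mathrm U(n)$ \cite{Wor}. The \emph{easy} ones, introduced by Banica and Speicher \cite{BS} and in the unitary case by Tarrago and Weber \cite{TWalg}, are those whose intertwiners come from a category of partitions. They are called \emph{free} when the partitions are noncrossing. The free easy quantum groups are classified in \cite{TWalg,TWcomb}, and their representations are described by Freslon and Weber in \cite{FW}.

A CMQG with an $n$-dimensional fundamental representation $u$ has a canonical action $\alpha$ on the \emph{Cuntz algebra} $\OO_n$ \cite{Cuntz,KNW}. For ordinary groups, the fixed point algebra $\Oa$ is the one used in the duality theory of Doplicher and Roberts \cite{DR}. Gabriel \cite{Gab} proved that $\Oa$ is a Kirchberg algebra in the UCT class under two conditions (C1) and (C2) on the fusion rules. It is then determined by its $K$-groups and the class of its unit, by the Kirchberg--Phillips theorem \cite{Phi}. Gabriel and Weber \cite[Theorems~3.6 and~3.7]{GW} verified both conditions for the free easy quantum groups whose category has a nonzero global parameter and contains one of two given partitions. They obtained $\Oa\cong\OO_\infty$ for $O_n^+$ and $S_n^+$, and computed the $K$-groups for $H_n^{s+}$ \cite[Theorems~4.1 and~5.11]{GW}.

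We have three main results. First, \emph{for every CMQG, $\Oa$ is a Kirchberg algebra if and only if {\rm(C1)} holds} (Theorem~\ref{thm:general}). Thus (C1) is necessary and (C2) is superfluous. Unless $\Oa$ is an AF algebra, (C1) is also equivalent to the freeness of the action (Corollary~\ref{cor:free}). Second, \emph{for every easy quantum group, free or not, $\Oa$ is a Kirchberg algebra if and only if the category contains a partition with only white lower points and no upper points in which some block is not a singleton} (Theorem~\ref{thm:easy}). Third, \emph{we identify $\Oa$ for every free easy quantum group satisfying this criterion and every $n\ge2$} (Theorem~\ref{thm:list}). Apart from two series of finite groups, $K_1(\Oa)$ vanishes and $K_0(\Oa)$ is free abelian, of an explicit rank, with the unit as a basis element.

The description of $\Oa$ as a corner of a graph algebra, on which we rely, goes back to \cite{KPRR,MRS} for groups; see \cite{HP} for self-dual objects of tensor categories. The step that gives the necessity of (C1) is Lemma~\ref{lem:cycle}, which turns any cycle of the fusion graph into a cycle through the trivial representation. Its proof borrows the transfer operator from the theory of finitely correlated states \cite{FNW}. For ordinary compact groups, the necessity of (C1) was suggested, in an equivalent form, by Izumi \cite[Example~7.1]{Izu}; see also \cite{Gabe}. These group actions have since been studied by Mukohara and Suzuki \cite{MS}, and we claim no priority in the group case. Our computation of $K$-theory develops the leading term argument used for $H_n^{s+}$ in \cite[Section~5]{GW}.

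Section~\ref{sec:rem} collects the background. Section~\ref{sec:act} contains the criteria for general and for easy quantum groups. The free easy quantum groups are treated in Section~\ref{sec:free}, except for some cases with $n=2,3$, which occupy Section~\ref{sec:small}.

\section{Reminders and notation}\label{sec:rem}

\subsection{Compact matrix quantum groups}

Throughout, $\G$ is a CMQG with unitary fundamental representation $u=(u_{ij})$ on $H=\C^n$, where $n\ge2$. We do not assume that $(u_{ij}^*)$ is unitary. This covers any $n$-dimensional unitary representation of any compact quantum group, since passing to the subalgebra generated by its coefficients does not change the fixed points.

Representations are finite-dimensional and unitary. We write $\epsilon$ for the trivial one, $H_v$ for the space of $v$, and $v\le w$ if $v$ embeds in $w$. The contragredient $\bar v$ comes with intertwiners $R\in\Hom(\epsilon,\bar v\otimes v)$ and $\bar R\in\Hom(\epsilon,v\otimes\bar v)$ solving the \emph{conjugate equations}
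\[
(\bar R^*\otimes1_v)(1_v\otimes R)=1_v,\qquad (R^*\otimes1_{\bar v})(1_{\bar v}\otimes\bar R)=1_{\bar v}.
\]
We always take a standard solution \cite[Section~2.2]{NT}. Then $\Tr_v(S)=R^*(1\otimes S)R=\bar R^*(S\otimes1)\bar R$ is a faithful positive trace on $\End(v)$. The pair $(\bar R,R)$ is standard for $\bar v$, and nesting standard solutions gives a standard solution for a tensor product. Hence, for $T\in\End(v\otimes\bar v)$,
\begin{equation}\label{eq:trace}
\Tr_{v\otimes\bar v}(T)=\Tr_v\bigl((1_v\otimes R^*)(T\otimes1_v)(1_v\otimes R)\bigr)
=(R^*\otimes R^*)(1_{\bar v}\otimes T\otimes1_v)(R\otimes R).
\end{equation}

Let $\TT\subset\Irr(\G)$ be the set of classes of irreducible components of the $u^{\otimes l}$, $l\ge0$. Its span $\Z\TT$ is a subring of the fusion ring, with unit $1=\epsilon$. The conditions of \cite{Gab,GW} are the following.
\begin{itemize}
\item[(C1)] Each $v\in\TT$ satisfies $\epsilon\le v\otimes v'$ for some $v'\in\TT$.
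\item[(C2)] For some $N\ge0$ and $k_0\ge1$, we have $u^{\otimes N}\le u^{\otimes(N+k_0)}$, and $\Hom(u^{\otimes l},u^{\otimes(l+j)})=0$ for all $l$ and all $0<j<k_0$.
\end{itemize}
Condition (C1) says that $\TT$ is closed under contragredients. Since $u$ and $\bar u$ generate all representations, it is equivalent to $\TT=\Irr(\G)$, and also to the requirement that all irreducible components of $\bar u$ lie in $\TT$.

\subsection{Categories of partitions and easy quantum groups}

We follow the conventions of \cite[Section~2.2]{GW}. A \emph{category of partitions} $\CC$ consists of partitions of an upper and a lower row of white and black points. It is closed under tensor product, composition ($qp$ has $p$ on top), involution and rotation. It contains the identity partitions of both colors and the pairs on $\circ\bullet$ and $\bullet\circ$. For the associated easy quantum group, white stands for $u$ and black for $\bar u$, and the intertwiner spaces are spanned by the maps $T_p$, where $p\in\CC$ has the appropriate colors. A matrix entry of $T_p$ is $1$ if its indices are constant on the blocks of $p$, and $0$ otherwise.

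We call a partition \emph{white} if all its points are white. We write $\idp$ for the white identity partition, $\pair$ for the pair on two white lower points and $\up$ for the white lower singleton. We put
\[
\dn=\up^*,\qquad \ud=\up\otimes\dn,\qquad \pi=\up\otimes\idp\otimes\dn .
\]

Let $c(p)$ be the number of white points minus the number of black points of $p$, once all points have been rotated to the lower row. Then $c(\CC)=k\Z$ for a unique $k=k(\CC)\ge0$ \cite[Section~2]{TWcomb}. If $k\ge1$, there is a white partition
\begin{equation}\label{eq:p0}
p_0\in\CC(0,k).
\end{equation}
Indeed, as in \cite[Theorem~3.7]{GW}, we take $p$ with $c(p)=k$, rotate it to the lower row, and contract neighboring points of opposite colors as long as possible.

A \emph{through-block} is a block meeting both rows. Their number $t(p)$ does not increase under composition. A partition $p$ is \emph{projective} if $p=p^*=pp$. For every $r$, the partition $r^*r$ is projective. Its upper row is partitioned like that of $r$, with the same points lying in through-blocks \cite[Section~2]{FW}.

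\subsection{Cuntz algebras and graph algebras}\label{sec:graph}

Let $S_1,\dots,S_n$ be the generating isometries of $\OO_n$, and write $S_I=S_{i_1}\cdots S_{i_l}$ for a multi-index $I$ of length $|I|=l$. The action and its fixed point algebra are
\[
\alpha(S_i)=\sum_jS_j\otimes u_{ji},\qquad \Oa=\{x\in\OO_n\mid\alpha(x)=x\otimes1\}.
\]
We identify a linear map $T\colon H^{\otimes a}\to H^{\otimes b}$ with $\sum T_{IJ}S_IS_J^*$, so that $T$ and $T\otimes1_H$ give the same element. Then $\Oa$ is the closed linear span of the spaces $\Hom(u^{\otimes a},u^{\otimes b})$ \cite[Section~2]{Gab}.

Let $E$ be a countable directed graph in which each vertex emits finitely many edges, and at least one. The algebra $C^*(E)$ is universal for orthogonal projections $P_v$ and partial isometries $s_e$ such that $s_e^*s_e=P_w$ if $e$ ends at $w$, and $P_v=\sum s_es_e^*$, summed over the edges leaving $v$. We use the following standard facts \cite{BPRS,KPR,Rae}.
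\begin{itemize}
\item[(G1)] A $*$-homomorphism on $C^*(E)$ which is equivariant for the gauge action and kills no $P_v$ is injective.
\item[(G2)] $C^*(E)$ is separable, nuclear and in the UCT class. It is AF if and only if $E$ has no cycle.
\item[(G3)] $C^*(E)$ is simple if and only if every cycle has an exit and $E$ is \emph{cofinal}, that is, every vertex connects to every infinite path. If it is simple and $E$ has a cycle, it is purely infinite.
\item[(G4)] $K_0$ and $K_1$ are the cokernel and the kernel of the map $v\mapsto\bigl(\sum_{e\colon v\to w}w\bigr)-v$ on the free abelian group on the vertices. The class $[P_v]$ corresponds to $v$.
\end{itemize}

\section{Actions of compact and easy quantum groups on the Cuntz algebra}\label{sec:act}

\subsection{The fixed point algebra}

The \emph{fusion graph} $E$ has vertex set $\TT$ and $\dim\Hom(w,v\otimes u)$ edges from $v$ to $w$. There is a path of length $l$ from $v$ to $w$ exactly when $w\le v\otimes u^{\otimes l}$. The following is the quantum group version of the description in \cite{KPRR,MRS}.

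\begin{prop}\label{prop:graph}
The algebra $\Oa$ is isomorphic to the full corner $P_\epsilon C^*(E)P_\epsilon$. In particular
\begin{equation}\label{eq:K}
K_0(\Oa)\cong\Z\TT/\Z\TT(u-1),\qquad K_1(\Oa)\cong\{b\in\Z\TT\mid b(u-1)=0\},
\end{equation}
and the class of the unit corresponds to $\epsilon$.
\end{prop}

\begin{proof}
Choose isometries $V_e\in\Hom(w,v\otimes u)$, indexed by the edges $e\colon v\to w$, which decompose each $v\otimes u$ orthogonally. Write $V_e\eta=\sum_iA_{e,i}\eta\otimes e_i$, where $(e_i)$ is the basis of $H$. In $\mathcal K(\bigoplus_{v\in\TT}H_v)\otimes\OO_n$, put
\[
P_v=1_{H_v}\otimes1,\qquad s_e=\sum_iA_{e,i}\otimes S_i .
\]
The identities $V_e^*V_e=1$ and $\sum_eV_eV_e^*=1$ give the relations of $C^*(E)$. The gauge action of $\OO_n$ and (G1) show that these elements generate a copy of $C^*(E)$.

For a path $\mu=\mu_1\cdots\mu_l$ starting at $\epsilon$, put $V_\mu=(V_{\mu_1}\otimes1^{\otimes(l-1)})\cdots(V_{\mu_{l-1}}\otimes1)V_{\mu_l}$. For fixed $l$, these isometries decompose $u^{\otimes l}$ into irreducibles. So the maps $V_\mu V_\nu^*$, for paths from $\epsilon$ with a common endpoint, span the intertwiners between tensor powers of $u$. The corner is the closed span of the corresponding elements $s_\mu s_\nu^*$. Expanding the products gives $s_\mu s_\nu^*=1_{H_\epsilon}\otimes V_\mu V_\nu^*$, so the corner is $\Oa$. It is full because every vertex can be reached from $\epsilon$. Now \eqref{eq:K} follows from (G4).
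\end{proof}

All the properties of $C^*(E)$ listed in (G2) and (G3) are Morita invariant, so these criteria apply to $\Oa$.

\subsection{Characterizing the Kirchberg algebras}

\begin{lem}\label{lem:cycle}
Let $v\neq0$ and $w$ be representations with $v\le v\otimes w$. Then $\epsilon\le w^{\otimes l}$ for some $l$ with $1\le l\le(\dim v)^2$.
\end{lem}

\begin{proof}
For a representation $y$ and $V\in\Hom(v,v\otimes y)$, define
\begin{align*}
\xi(V)&=(R^*\otimes1_y)(1_{\bar v}\otimes V)R\in\Hom(\epsilon,y),\\
V^\flat&=(1_{\bar v}\otimes\bar R^*)(1_{\bar v}\otimes V^*\otimes1_{\bar v})(R\otimes1_y\otimes1_{\bar v})\in\Hom(y\otimes\bar v,\bar v),\\
L(V)&=(1_v\otimes V^\flat)(V\otimes1_{\bar v})\in\End(v\otimes\bar v).
\end{align*}
The conjugate equations give
\begin{align}
\bar R^*(1_v\otimes V^\flat)&=\bar R^*(V^*\otimes1_{\bar v}),\label{eq:flat1}\\
(V^\flat\otimes1_v)(1_y\otimes R)&=(1_{\bar v}\otimes V^*)(R\otimes1_y),\label{eq:flat2}
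\end{align}
and they show that \eqref{eq:flat1} determines $V^\flat$. By \eqref{eq:trace} and \eqref{eq:flat2},
\begin{equation}\label{eq:norm}
\Tr_{v\otimes\bar v}L(V)=R^*(V^\flat\otimes1_v)(1_y\otimes R)\,\xi(V)=\xi(V)^*\xi(V).
\end{equation}
Given also $W\in\Hom(v,v\otimes y')$, put $V\cdot W=(V\otimes1_{y'})W\in\Hom(v,v\otimes y\otimes y')$. Two applications of \eqref{eq:flat1} give $(V\cdot W)^\flat=V^\flat(1_y\otimes W^\flat)$. Therefore
\begin{equation}\label{eq:mult}
L(V\cdot W)=(1_v\otimes V^\flat)(V\otimes W^\flat)(W\otimes1_{\bar v})=L(V)L(W).
\end{equation}

Now let $V\in\Hom(v,v\otimes w)$ be an isometry, and put $L=L(V)$. By \eqref{eq:flat1} we have $\bar R^*L=\bar R^*$, so $1$ is an eigenvalue of $L$. Let $\lambda_1,\dots,\lambda_N$ be the distinct nonzero eigenvalues, so that $1\le N\le(\dim v)^2$. Let $m_j$ be the value of $\Tr_{v\otimes\bar v}$ on the spectral idempotent of $\lambda_j$. This idempotent is similar in $\End(v\otimes\bar v)$ to a nonzero projection, so $m_j>0$.

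Consider the invariant vector $\xi_l=\xi(V\cdots V)\in\Hom(\epsilon,w^{\otimes l})$, with $l$ factors $V$. The trace vanishes on nilpotent elements, so \eqref{eq:norm} and \eqref{eq:mult} give
\[
\|\xi_l\|^2=\Tr_{v\otimes\bar v}(L^l)=\sum_{j=1}^Nm_j\lambda_j^l .
\]
The matrix $(\lambda_j^l)_{1\le j,l\le N}$ is invertible. Hence one of $\xi_1,\dots,\xi_N$ is nonzero.
\end{proof}

\begin{thm}\label{thm:general}
Let $\G$ be any CMQG, with $n\ge2$. Then $\Oa$ is an AF algebra if and only if no $u^{\otimes l}$ with $l\ge1$ has a nonzero invariant vector. Moreover, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\Oa$ is a Kirchberg algebra in the UCT class;
\item[\rm(ii)] $\Oa$ is simple and is not an AF algebra;
\item[\rm(iii)] condition {\rm(C1)} holds.
\end{itemize}
\end{thm}

\begin{proof}
A cycle of length $m$ at a vertex $v$ gives $v\le v\otimes u^{\otimes m}$. By Lemma~\ref{lem:cycle}, there is then a cycle through $\epsilon$. Together with (G2), this proves the first assertion.

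The implication (i)$\Rightarrow$(ii) is clear. Assume (ii). Then $E$ is cofinal and has a cycle through $\epsilon$. Every $v\in\TT$ connects to the infinite path winding around this cycle, and hence to $\epsilon$. Thus $\epsilon\le v\otimes u^{\otimes l}$ for some $l$, which gives (C1).

Assume (iii). Every vertex connects to $\epsilon$ and can be reached from $\epsilon$, so $E$ is cofinal and has a cycle. A cycle of length $m$ at $v$ without an exit would give $v\otimes u^{\otimes m}\cong v$, which is impossible since $n\ge2$. Now (i) follows from (G2) and (G3).
\end{proof}

\begin{ex}
Condition (C1) does not imply (C2). Let $\G$ be the dual of $\langle a,b\mid a^2=b^3=1\rangle$, with $u=a\oplus b$. Then (C1) holds. Since $\Hom(u^{\otimes2},u^{\otimes3})\ne0$, condition (C2) would require $k_0=1$. However, any positive word representing the alternating word $abab\cdots$ of length $N$ has length $N+2i+3j$ with $i,j\ge0$. So $u^{\otimes N}\not\le u^{\otimes(N+1)}$ for all $N$.
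\end{ex}

For easy quantum groups we obtain a trichotomy. The partitions are allowed to cross.

\begin{thm}\label{thm:easy}
Let $\G$ be any easy quantum group, with category $\CC$ and $n\ge2$. Let $\mathcal W$ be the set of white partitions of $\CC$ without upper points.
\begin{itemize}
\item[\rm(a)] If $k(\CC)=0$, then $\Oa$ is an AF algebra.
\item[\rm(b)] If $k(\CC)\ge1$ and all partitions in $\mathcal W$ consist of singletons, then $\Oa$ contains a non-unitary isometry and has a character. In particular, it is neither simple nor purely infinite.
\item[\rm(c)] If some partition in $\mathcal W$ has a block of size at least two, then $\Oa$ is a Kirchberg algebra in the UCT class.
\end{itemize}
\end{thm}

\begin{proof}
(a) A white $p\in\CC(0,l)$ has $c(p)=l$. So $u^{\otimes l}$ has no nonzero invariant vector for $l\ge1$, and Theorem~\ref{thm:general} applies.

(b) Put $k=k(\CC)$ and $s=n^{-1/2}\sum_iS_i$. By assumption, every invariant vector of $u^{\otimes l}$ is a multiple of $s^l$. By \eqref{eq:p0}, the non-unitary isometry $s^k$ lies in $\Oa$. As $1$ is in the spectrum of $s$, some state of $\OO_n$ takes the value $1$ at $s$. Its GNS vector satisfies $s\Omega=\Omega$.

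Let $T\in\Hom(u^{\otimes a},u^{\otimes b})$. Tensoring on the right with identities, we may assume that $k$ divides $a$. Then $Ts^a$ is an invariant vector, so $Ts^a=\lambda s^b$ and $T\Omega=\lambda\Omega$ for some $\lambda\in\C$. Thus $\C\Omega$ is invariant under $\Oa$, which gives a character.

(c) Let $p\in\CC(0,l)$ be such a partition. After a cyclic rotation, its first point is not a singleton. Rotating this point to the upper row gives $r\in\CC$ with one black upper point, $l-1$ white lower points and a through-block. Then $T_r\in\Hom(\bar u,u^{\otimes(l-1)})$, and $T_r^*T_r$ is a positive multiple of the identity. Hence $\bar u\le u^{\otimes(l-1)}$, so (C1) holds.
\end{proof}

\subsection{Free actions}

The action $\alpha$ is \emph{free} if the linear span $M$ of $(\OO_n\otimes1)\alpha(\OO_n)$ is dense in $\OO_n\otimes C(\G)$. By \cite[Proposition~3.11]{GW}, condition (C1) is sufficient for this. Here is the exact criterion.

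\begin{prop}\label{prop:free}
The action $\alpha$ is free if and only if, for some $l\ge0$, all irreducible components of $\bar u\otimes u^{\otimes l}$ lie in $\TT$.
\end{prop}

\begin{proof}
Let $\mathcal P\subset C(\G)$ be the span of the coefficients $u_{JI}$ of the tensor powers of $u$. Since $1\otimes u_{JI}=(S_J^*\otimes1)\alpha(S_I)$, we have $1\otimes\mathcal P\subset M$.

Assume the condition. The space $M$ is a left $(\OO_n\otimes1)$-module and a right $\alpha(\OO_n)$-module. It follows, as in \cite{GW}, that $\mathcal S=\{f\mid 1\otimes f\in M\}$ is an algebra. For a coefficient $f$ of $\bar u$ and $|I|=|J|=l$, we have $fu_{JI}\in\mathcal P$. Therefore
\[
1\otimes f=\sum_{I}(1\otimes f)\alpha(S_I)\alpha(S_I^*)=\sum_{I,J}(S_J\otimes1)(1\otimes fu_{JI})\alpha(S_I^*)\in M.
\]
So $\mathcal S$ contains all $u_{ij}$ and $u_{ij}^*$, and $M$ is dense.

Conversely, assume that $\alpha$ is free. Choose a matrix $Y$ with $\|Y-\bar u_{13}\|<1$ in $B(H_{\bar u})\otimes\OO_n\otimes C(\G)$, whose entries are finite sums of elements $(a\otimes1)\alpha(S_IS_J^*)$. Let $l$ be an upper bound for the lengths $|J|$ that occur. Let $w$ be irreducible and let $W\in\Hom(w,\bar u\otimes u^{\otimes l})$ be an isometry. Define a matrix $Z$ over $\OO_n$ by $Z_{ij}=\sum_{|K|=l}W_{(i,K),j}S_K$. Then
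\[
Z^*Z=1,\qquad \bar u_{13}\,(\id\otimes\alpha)(Z)=Z_{12}\,w_{13}.
\]
Hence $Y'=Z_{12}^*\,Y\,(\id\otimes\alpha)(Z)$ satisfies $\|Y'w_{13}^*-1\|<1$. By the choice of $l$, the entries of $Y'$ lie in the algebraic tensor product of $\OO_n$ and $\mathcal P$. If $w\notin\TT$, the orthogonality relations show that the Haar state, applied to the last leg, sends $Y'w_{13}^*$ to $0$. This contradicts the estimate.
\end{proof}

\begin{cor}\label{cor:free}
Suppose that $\Oa$ is not an AF algebra. Then $\alpha$ is free if and only if $\Oa$ is a Kirchberg algebra.
\end{cor}

\begin{proof}
The condition of Proposition~\ref{prop:free} with $l=0$ is (C1). If it holds for some $l$, it holds for all larger $l$. By Theorem~\ref{thm:general}, we may then take $l$ with $\epsilon\le u^{\otimes l}$. Then $\bar u\le\bar u\otimes u^{\otimes l}$, so (C1) holds.
\end{proof}

The assumption is needed, since the gauge action of the circle is free.

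\section{Identification -- free easy quantum groups}\label{sec:free}

Let $g$ and $\zeta$ be the generators of $\Z_d$ and $\Z_k$. The glued products $\G\mathbin{\tilde*}\Z_d$ and $\G\mathbin{\tilde\times}\Z_k$ are the CMQGs generated by the elements $u_{ij}g\in C(\G)*C^*(\Z_d)$ and $u_{ij}\zeta\in C(\G)\otimes C^*(\Z_k)$, respectively. Let $B_n^+\subset O_n^+$ and $C_n^+\subset U_n^+$ be the stabilizers of the vector $\sum_ie_i$. The category of $H_n^{d+}$ consists of the noncrossing partitions in which $c$ is divisible by $d$ on every block.

By \cite[Section~7]{TWcomb} and \cite{TWalg}, the free easy quantum groups with $k(\CC)=k\ge1$ are the following, where $d\ge1$ is a divisor of $k$.
\begin{itemize}
\item[(O)] $O_n^+\mathbin{\tilde\times}\Z_k$, with $k$ even.
\item[(H)] $H_n^{d+}\mathbin{\tilde\times}\Z_k$, with $d\ge2$.
\item[(S)] $(S_n^+\mathbin{\tilde*}\Z_d)\mathbin{\tilde\times}\Z_k$.
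\item[(B)] $(B_n^+\mathbin{\tilde*}\Z_d)\mathbin{\tilde\times}\Z_k$.
\item[(B$^\#$)] For $d=2e$, the quantum group of the category $\mathcal B'_{\rm loc}(k,d,e)$, to be read as $\mathcal B_{\rm glob}(k)$ if $d=2$. This category is generated by $\ud$, $\up^{\otimes k}$, $\up^{\otimes d}\otimes\idp\otimes\dn^{\otimes d}$, and the partition of the lower points $\circ^{e+1}\bullet^{e+1}$ in which the first and the last black points form a pair and all other points are singletons.
\item[(C)] $(C_n^+\mathbin{\tilde*}\Z_d)\mathbin{\tilde\times}\Z_k$.
\end{itemize}

For $\rho\in\{1,2,\dots,\infty\}$, let $A_\rho$ be the unital Kirchberg algebra in the UCT class with $K_1=0$ and $K_0$ free abelian of rank $\rho$, the class of the unit being part of a basis. Thus $A_1=\OO_\infty$. Let $D_k$ be the one with
\[
(K_0,[1],K_1)=\bigl(\Z\oplus\Z/\tfrac{3^k-1}{2}\Z,\ (1,0),\ \Z\bigr).
\]

\begin{thm}\label{thm:list}
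Let $\G$ be a free easy quantum group, with $n\ge2$. Then $\Oa$ is a Kirchberg algebra if and only if $k=k(\CC)\ge1$ and $\G$ is not of type {\rm(C)}. In that case, $\Oa$ is isomorphic to the algebra in the following table.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|ccc}
type & $n=2$ & $n=3$ & $n\ge4$\\ \hline
(O) & $A_{k/2}$ & $A_{k/2}$ & $A_{k/2}$\\
(B), $d=1$ & $\OO_{2^k}$ & $A_k$ & $A_k$\\
(S), $d=1$ & $\OO_{2^k}$ & $D_k$ & $A_k$\\
(S), (B), (B$^\#$), $d=2$ & $A_k$ & $A_\infty$ & $A_\infty$\\
(H), $d=2$ & $A_{k/2}$ & $A_\infty$ & $A_\infty$\\
(H), (S), (B), (B$^\#$), $d\ge3$ & $A_\infty$ & $A_\infty$ & $A_\infty$
\end{tabular}
\end{center}
\end{thm}

The proof takes up the rest of the paper. Its algebraic part is the following lemma.

\begin{lem}\label{lem:triang}
Let $X$ be a countable set with a degree $t\colon X\to\N_0$, and let $\sigma\colon X\to X$ be an injection which raises the degree by one. Let $\Phi$ be an endomorphism of $\Z X$. Suppose that, for every $b\in X$,
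\[
\Phi(b)=\pm\sigma(b)+\bigl(\text{a combination of elements of degree $\le t(b)$ or outside $\sigma(X)$}\bigr).
\]
Then $\Phi$ is injective, and its cokernel is free with basis $X\setminus\sigma(X)$. This basis contains all elements of degree $0$, and its cardinality is $\sup_j|X_j|$, where $X_j=t^{-1}(j)$.
\end{lem}

\begin{proof}
Compose $\Phi$ with the coordinate projection onto $\Z\sigma(X)$, and then with $\sigma^{-1}$. The result sends $b$ to $\pm b$ plus terms of smaller degree, so it is bijective. Hence $\Phi$ is injective and $\Z X=\Phi(\Z X)\oplus\Z(X\setminus\sigma(X))$. Finally, iterating $\sigma$ matches the elements of $X\setminus\sigma(X)$ of degree at most $j$ bijectively with $X_j$.
\end{proof}

Call $n$ \emph{generic} for $\CC$ if the maps $T_p$, for $p\in\CC$ on a given set of colored points, are linearly independent. It is well known that this holds for noncrossing partitions if $n\ge4$, and for noncrossing pairings if $n\ge2$. It also holds for $n=3$ if all blocks have size at most two. To see this, put $\xi=n^{-1/2}\sum e_i$ and replace each pair $\sum e_i\otimes e_i$ by $\sum e_i\otimes e_i-\xi\otimes\xi$. This is a triangular change. It makes partitions with different sets of singletons orthogonal, and reduces the claim to pairings on $\xi^\perp$.

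For a projective $p\in\CC$, let $U_p$ be the representation on the range of $T_p$. Write $p\sim q$ if $p=r^*r$ and $q=rr^*$ for some $r\in\CC$. The next statement is due to Freslon and Weber \cite{FW}. We recall the argument because we also use it for generic $n<4$.

\begin{prop}\label{prop:FW}
Let $\CC$ be noncrossing and $n$ generic. There are irreducible representations $u_p$, indexed by the projective $p\in\CC$, such that $u_p\cong u_q$ if and only if $p\sim q$. Each $U_p$ is the direct sum of $u_p$ and of representations $u_q$, where $q$ is colored like $p$ and $t(q)<t(p)$.
\end{prop}

\begin{proof}
The algebra $\End(U_p)$ is spanned by the $T_r$ with $r=prp$. Since $r$ is noncrossing, either $r=p$ or $t(r)<t(p)$. Those of the second kind span an ideal $I_p$, which has codimension one by linear independence. The complementary central projection $Q_p$ defines an irreducible $u_p$ of multiplicity one. Any other component of $U_p$ embeds in the range $U_{rr^*}$ of some $T_r\in I_p$, so the decomposition follows by induction on $t(p)$.

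If $p=r^*r$ and $q=rr^*$, a multiple of $T_r$ is a unitary equivalence $U_p\to U_q$ carrying $I_p$ to $I_q$, so $u_p\cong u_q$. Conversely, if $u_p\cong u_q$, then $Q_qT_rQ_p\ne0$ for some $r=qrp$ in $\CC$. Then $T_{r^*r}\notin I_p$ and $T_{rr^*}\notin I_q$, so $r^*r=p$ and $rr^*=q$.
\end{proof}

For generic $n$, the algebra can be read off from $\CC$ directly.

\begin{prop}\label{prop:generic}
Let $\CC$ be noncrossing, let $n$ be generic, and assume {\rm(C1)}. Then $\Oa\cong A_\rho$, where
\[
\rho=\begin{cases}k(\CC)/2&\text{if all blocks of all partitions in $\CC$ have size two,}\\
k(\CC)&\text{if $\pi\in\CC$,}\\
\infty&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
By (C1), we have $k=k(\CC)\ge1$, the set $\TT$ consists of the classes of all $u_p$, and each class has a white representative $p$. Put $t(u_p)=t(p)$ and $\sigma(u_p)=u_{p\otimes\idp}$. Both maps are well defined on $\TT$, and $t(\epsilon)=0$.

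The map $\sigma$ is injective. Indeed, suppose that $r^*r=p\otimes\idp$ and $rr^*=q\otimes\idp$ with $r\in\CC$. Since $r$ is noncrossing, its rightmost through-block consists of the last upper point and the last lower point. So $r=r'\otimes\idp$. Closing the last string with the pair on $\circ\bullet$ shows that $r'\in\CC$, whence $p\sim q$.

Since $U_p\otimes u=U_{p\otimes\idp}$ for every $p$, Proposition~\ref{prop:FW} gives
\[
u_p\,(u-1)=\sigma(u_p)+(\text{terms of degree}\le t(p)).
\]
By Theorem~\ref{thm:general}, formula \eqref{eq:K} and Lemma~\ref{lem:triang}, we get $\Oa\cong A_\rho$ with $\rho=|\TT\setminus\sigma(\TT)|=\sup_j|\TT_j|$. It remains to count.

\emph{Case 1: all blocks have size two.} The partition $p_0$ of \eqref{eq:p0} has a block formed by two neighbors. Rotating all other points to the upper row gives $r\in\CC$ with $rr^*=\pair\pair^*$. Hence $\CC$ contains the Temperley--Lieb generators, and so all white noncrossing pairings with rows of equal length. If $r$ is a white noncrossing pairing with rows of lengths $l$ and $l+ik$, then
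\[
r=\bigl(r\otimes(p_0^*)^{\otimes i}\bigr)\bigl(\idp^{\otimes l}\otimes p_0^{\otimes i}\bigr)\in\CC .
\]
So two white projective pairings are equivalent exactly when they have the same number $j$ of through-blocks and their row lengths agree modulo $k$. The possible lengths are $j,j+2,j+4,\dots$, and $k$ is even. Thus $|\TT_j|=k/2$.

\emph{Case 2: some block is a singleton.} Rotating all other points to the upper row and forming $rr^*$ shows that $\ud\in\CC$; if the singleton is black, we rotate the result by a half turn. It follows that $\up^{\otimes k}=\ud^{\otimes k}p_0\in\CC$.

Suppose that $\pi\in\CC$. Given a white projective $p$, choose one lower point in each through-block. Let $q$ be the tensor product with $\idp$ at the chosen positions and $\ud$ elsewhere. Then $r=qp$ satisfies $r^*r=p$ and $rr^*=q$. Moreover, $\pi$ gives $\idp\otimes\ud\sim\ud\otimes\idp$. Hence $p\sim\ud^{\otimes a}\otimes\idp^{\otimes t(p)}$ for some $a$. Two values of $a$ give the same class exactly when they agree modulo $k$, because $\up^{\otimes k}\in\CC$ and $c(\CC)=k\Z$. Thus $|\TT_j|=k$.

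Suppose that $\pi\notin\CC$. We claim that the class of $\idp^{\otimes m}\otimes\ud$ lies outside $\sigma(\TT)$ for every $m\in1+k\N_0$, so that $\rho=\infty$. Otherwise, there are $r\in\CC$ and a white projective $q\in\CC(a,a)$ with $r^*r=\idp^{\otimes m}\otimes\ud$ and $rr^*=q\otimes\idp$. Replacing $r$ by $\up^{\otimes k}\otimes r$, we may assume that $a\ge1$. Since $c(r)=a-m$, we have $a\in1+k\N_0$. The $m$-th upper point and the last lower point form a block of $r$, so
\[
\pi=\bigl(\dn^{\otimes(a-1)}\otimes\ud\otimes\idp\bigr)\,r\,\bigl(\up^{\otimes(m-1)}\otimes\idp\otimes\idp\bigr)\in\CC,
\]
a contradiction.

\emph{Case 3: there are no singletons, and some block has size at least three.} By \cite[Section~2]{TWcomb}, $\CC$ contains the one-block partition $b$ with both rows colored $\circ\bullet$. Suppose that $r\in\CC$ satisfies $r^*r=\idp^{\otimes m}\otimes b$ and $rr^*=q\otimes\idp$. Then the last two upper points and the last lower point form a block of $r$. Contracting these two upper points produces a singleton, which is impossible. So none of the classes of $\idp^{\otimes m}\otimes b$ lies in $\sigma(\TT)$, and $\rho=\infty$.
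\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}, first part]
For $k=0$, Theorem~\ref{thm:easy}(a) applies. Type (C) contains the circle group which fixes $\xi=n^{-1/2}\sum e_i$ and acts by scalars on $\xi^\perp$. Its weights are nonnegative on every $u^{\otimes l}$ but not on $\bar u$, so (C1) fails.

The categories of types (O) and (H) contain $\pair^{\otimes k/2}$ and the white block on $k\ge2$ lower points, respectively. So Theorem~\ref{thm:easy}(c) applies to them. In types (S), (B) and (B$^\#$), we have $u=z\oplus v$, where $z$ acts on $\C\xi$ and $z^k=1$. In the first two, $v\otimes z^{-1}$ is its own contragredient. In the third, the last generator gives $v\cong z^{e+1}\otimes\bar v\otimes z^{1-e}$. In each case the components of $\bar u$ lie in $\TT$, so (C1) holds.

In these three types, $\pi\in\CC$ if and only if $z$ commutes with all $u_{ij}$, for all $n$. This happens exactly when $d=1$; for (B$^\#$), it fails already in the group \eqref{eq:Gamma} below. Proposition~\ref{prop:generic} now gives the column $n\ge4$, the row (O), and the entries for (B) and (B$^\#$) with $n=3$.
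\end{proof}

\begin{ex}
Let $n\ge4$. Among the seven free orthogonal easy quantum groups, $O_n^+$, $B_n^+$ and $S_n^+$ give $\OO_\infty$; $B_n'^+$ and $S_n'^+$ give $A_2$; and $B_n^{\#+}$ and $H_n^+$ give $A_\infty$. All $H_n^{s+}$ with $s\ge2$ give the same algebra $A_\infty$. This recovers the $K$-groups found in \cite{GW}, and supplies the class of the unit for $H_n^{s+}$.
\end{ex}

\section{Identification -- small dimensions}\label{sec:small}

We are left with types (S) and (H) for $n=2,3$, and type (B$^\#$) for $n=2$. Type (B) coincides with type (S) for $n=2$, since $B_2^+=S_2^+$.

Let $n\in\{2,3\}$, and let $\mathcal{TL}$ be the Temperley--Lieb--Jones $C^*$-tensor category with loop value $\sqrt n$. Its simple objects are $x_0=1,\ x_1=x,\ \dots,\ x_{2n-2}$. They satisfy $x_jx=x_{j-1}+x_{j+1}$, where terms out of range are omitted. The even $x_j$ have the fusion rules of $S_n^+=S_n$, and $x^2=1+x_2$ corresponds to the permutation representation.

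We use the free product $\mathcal{TL}*\Z_d$ of $\mathcal{TL}$ with the category of $\Z_d$-graded finite-dimensional Hilbert spaces; see \cite{Val}. It is a $C^*$-tensor category whose morphisms are generated by those of the two factors. Its simple objects are the alternating words in the nontrivial $x_j$ and the nontrivial powers of $g$, and they multiply as for free products of quantum groups \cite{Wang}.

The next lemma is the argument of Lemeux and Tarrago \cite{LT} for $n\ge4$, combined with positivity. See \cite{TWahl,Val} for general results of this kind.

\begin{lem}\label{lem:fat}
For $n=2,3$, the fusion ring of $H_n^{d+}$ embeds in that of $\mathcal{TL}*\Z_d$, with irreducibles going to simple objects and $u$ going to $xgx$.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the linear $*$-category having the partitions of $H_n^{d+}$ as a formal basis, each block removed in a composition contributing a factor $n$. The assignment $p\mapsto T_p$ is a full tensor $*$-functor on $\mathcal D$.

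We define a second one by $\circ\mapsto xgx$ and $\bullet\mapsto xg^{-1}x$. For a partition with $l$ points and $m$ blocks, thicken each block to a disc. Take the boundary arcs as $x$-strings, join the letters $g^{\pm1}$ within each disc, and multiply by $n^{m/2-l/4}$. A composition $qp$ with $l'$ middle points and $b$ removed blocks creates $l'+2b+m(qp)-m(p)-m(q)$ closed strings, so this normalization defines a functor.

This functor is also full. Indeed, the morphisms of the free product are spanned by planar diagrams. The $x$-strings of such a diagram bound the thickened blocks of a noncrossing partition, and the exponents of $g$ must balance modulo $d$ in each of them.

Let $f$ be a morphism of $\mathcal D$, and let $\hat f$ be its rotation to the lower row. Both functors take values in $C^*$-categories, so each of them kills $f$ exactly when the scalar $\hat f^*\hat f$ vanishes. They therefore have the same kernel. Their images are isomorphic, and so are the completions under direct sums and subobjects.
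\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}, second part]
We compute \eqref{eq:K} in each remaining case.

\emph{Type {\rm(S)} with $d=1$.} Here $\G=S_n\times\Z_k$. Let $\Lambda$ be the representation ring of $S_n$ and $\chi$ the permutation character. Since $u=\chi\zeta$, we get $K_0=\Lambda/(\chi^k-1)$. As $\TT$ is finite, $K_1$ is free of the same rank as $K_0$. Write $s$ for the sign character.

For $n=2$, we have $(1-s)(\chi^k-1)=s-1$. So $K_0=\Z/(2^k-1)\Z$, generated by the unit, and $\Oa\cong\OO_{2^k}$.

For $n=3$, let $\gamma$ be the regular character and put $f=\chi^k-1$. On the three conjugacy classes, $\chi=(3,1,0)$ and $\gamma=(6,0,0)$. Hence
\[
f=\chi-1+\tfrac{3^{k-1}-1}{2}\,\gamma,\qquad sf=f,\qquad \chi f=\tfrac{3^k-1}{2}\,\gamma .
\]
Both $\{1,s,\chi\}$ and $\{1,f,\gamma\}$ are bases of $\Lambda$. So the ideal generated by $f$ is $\Z f\oplus\frac{3^k-1}2\Z\gamma$, and $\Oa\cong D_k$.

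\emph{Types {\rm(S)} and {\rm(H)} with $d\ge2$.} We work in the fusion ring of $\mathcal{TL}*\Z_d$, tensored with the group ring of $\Z_k$, and we put $z=g\zeta$.

In type (S), we have $u=x^2z$. After conjugating by $z$, we may take $u=zx^2$. Put $X=\TT$ and $o=1$.

In type (H), we have $u=xzx$ by Lemma~\ref{lem:fat}. Let $X$ be the set of components of the $u^lx$, and put $o=x$. Right multiplication by $x$ and by $zx$ gives maps $\varphi\colon\Z\TT\to\Z X$ and $\psi\colon\Z X\to\Z\TT$. They induce mutually inverse isomorphisms between the kernels of $\psi\varphi-1$ and $\varphi\psi-1$, and also between their cokernels.

In both types, then, $K_1$ and $K_0$ are the kernel and the cokernel of right multiplication by $zx^2-1$ on $\Z X$. The unit corresponds to $o$, and $X$ is the set of components of the $o(zx^2)^l$. Since $z\le zx^2$ and $z^k=1$, the group $\Z X$ is stable under right multiplication by $z^{\pm1}$ and by $x^2$. We may therefore replace our map by
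\[
\Phi(b)=b\,(x^2-z^{-1}),
\]
which has the same image and an isomorphic kernel.

It also follows that $X$ consists of the elements $b=ya\zeta^i$ of the following form. The word $a$ alternates between nontrivial even $x_j$ and nontrivial powers of $g$, and $i\in\Z_k$ is congruent modulo $d$ to the total exponent of $g$. In type (S), $y=1$. In type (H), $y$ is an odd $x_j$, and $a$ is empty or begins with a power of $g$. Let $t(b)$ be the length of $a$, and put
\[
\sigma(b)=\begin{cases}bx_2&\text{if $a$ ends with a power of $g$,}\\ bz^{-1}&\text{otherwise.}\end{cases}
\]
This map is injective and raises the degree by one. The only term of $\Phi(b)$ of degree greater than $t(b)$ is $\pm\sigma(b)$, with one exception. In type (S) with $a$ empty, there is also the term $bx_2$, which lies outside $\sigma(X)$. So Lemma~\ref{lem:triang} applies, and $t(o)=0$.

If $n=d=2$ and $j\ge1$, then $|X_j|=k$ in type (S) and $|X_j|=k/2$ in type (H). If $n=3$ or $d\ge3$, one of the two alphabets has at least two letters, so $|X_j|$ is unbounded.

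\emph{Type {\rm(B$^\#$)} with $n=2$.} The algebra $C(\G)$ is universal for the relations given by the generators of $\CC$ \cite[Lemma~2.2]{GW}. The generator $\ud$ makes $u=z\oplus h$ diagonal in the basis $e_1\pm e_2$. The other generators give $z^k=1$, $z^dh=hz^d$ and $hz^{e-1}h=z^{e+1}$. Putting $y=z^{e-1}h$, we see that $\G$ is the dual of
\begin{equation}\label{eq:Gamma}
\Gamma=\langle z,y\mid z^k=1,\ y^2=z^d\rangle=\Z_k*_{\Z_{k/d}}\Z_{2k/d},
\end{equation}
a central extension of $\Z_d*\Z_2$ by $\Z_{k/d}$. We have $\TT=\Gamma$ and $z^{e-1}(u-1)=y+z^e-z^{e-1}$. So we may use the map $\Phi(b)=b(y+z^e-z^{e-1})$ on $\Z\Gamma$.

Let $t(b)$ be the number of syllables of the image of $b$ in $\Z_d*\Z_2$. Put $\sigma(b)=by$ if the last syllable is a power of $z$, and $\sigma(b)=bz^e$ otherwise. Again $\sigma$ is injective and raises the degree by one. Besides $\sigma(b)$, a term of $\Phi(b)$ of degree $t(b)+1$ either ends with the syllable $z^{e-1}$, or is $by$ with $t(b)=0$. Neither lies in $\sigma(\Gamma)$, so Lemma~\ref{lem:triang} applies. If $d=2$, there are $k$ elements in each positive degree. If $d\ge4$, their number is unbounded. This completes the table.
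\end{proof}

We close with the limits of these results. For categories with crossings, Theorem~\ref{thm:easy} and formula \eqref{eq:K} remain valid, but we do not have a list like that of Theorem~\ref{thm:list}. Such a list would have to contain other algebras: for $\G=S_n$, formula \eqref{eq:K} shows that the rank of $K_1(\Oa)$ is the number of conjugacy classes of permutations with exactly one fixed point, which is unbounded in $n$. When (C1) fails, we have described $\Oa$ as a corner of a graph algebra, but have not classified it up to isomorphism.

\end{document}
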